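\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\vp}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ii}{\mathrm{i}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{THE SCHUR--HORN PROBLEM FOR SEVERAL MASAS AND PROPERTY $\Gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Schur--Horn theorem for a type $\mathrm{II}_1$ factor describes the conditional expectations, onto one masa, of the self-adjoint operators with a given distribution. We ask whether the expectations onto several masas can be prescribed at the same time, subject only to the restrictions imposed by convexity.

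For pairs of masas and interior data, we prove that this is always possible in a separable $\mathrm{II}_1$ factor if and only if the factor does not have property $\Gamma$. In free group factors it is possible for every finite family of masas and all admissible data. We also show that the expectation onto the Cartan masa of the hyperfinite factor is injective on certain corners, which answers a question left open by Dykema, Fang, Hadwin and Smith.
\end{abstract}

\section{Introduction}\label{sec1}

By the theorems of Schur \cite{Sch} and Horn \cite{Ho}, a real vector is the diagonal of a self-adjoint matrix with prescribed eigenvalues exactly when it is majorized by the eigenvalue list. Arveson and Kadison \cite{AK} asked for the corresponding statement in a type $\mathrm{II}_1$ factor $M$ with trace $\tau$. Write $\prec$ for majorization, $\Orb(z)$ for the norm closed unitary orbit of a self-adjoint element $z$, and $\E_A$ for the trace preserving expectation onto a masa $A$. Their question was whether every $x\in A$ with $x\prec z$ lies in $\E_A(\Orb(z))$. When $z$ is a projection, this is Kadison's carpenter problem \cite{Ka}.

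Dykema, Fang, Hadwin and Smith \cite{DFHS} obtained a positive answer for the generator and radial masas of free group factors. They deduced it from an extreme point theorem, whose hypothesis is that $\E_A$ is not injective on any nonzero corner $eMe$, and they left open whether this hypothesis can fail in a $\mathrm{II}_1$ factor. Ravichandran \cite{Ra} then solved the problem for every masa by another method.

Here we prescribe several diagonals of one operator. Given masas $A_1,\dots,A_m$ and self-adjoint elements $y\prec z$ of $M$, we look for
\begin{equation}\label{eq:SH}
b\in\Orb(z)\quad\text{with}\quad \E_{A_j}(b)=\E_{A_j}(y),\qquad 1\le j\le m.
\end{equation}
The role of $y$ is only to make the prescribed diagonals compatible, and Remark~\ref{rem:ineq} expresses compatibility by inequalities. For $m=1$ this is the problem of Arveson and Kadison. We write $y\ll z$ when
\[
y=\lambda y_0+(1-\lambda)\tau(z)1\quad\text{for some } y_0\prec z\text{ and }0\le\lambda<1 .
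\]
For nonscalar $z$, these are the norm interior points of $\{y: y\prec z\}$ among the self-adjoint elements of trace $\tau(z)$.

Our main result, Theorem~\ref{thm:main}, is that \emph{in a separable $\mathrm{II}_1$ factor $M$, problem \eqref{eq:SH} is solvable for all pairs of masas and all $y\ll z$ if and only if $M$ does not have property $\Gamma$}. For free group factors we prove more. Theorem~\ref{thm:free} states that \emph{in $L(\mathbb F_n)$, $2\le n\le\infty$, and in every factor of positive $1$-bounded entropy, \eqref{eq:SH} is solvable for all finite families of masas and all $y\prec z$}. This contains the theorems of \cite{DFHS} on generator and radial masas. For the remaining factors without property $\Gamma$, we do not settle the cases of boundary data or of three or more masas.

Section~\ref{sec2} gives two sufficient conditions for solving \eqref{eq:SH}. The first is verified for free group factors in Section~\ref{sec3}, and the second for factors without property $\Gamma$ in Section~\ref{sec4}. Section~\ref{sec5} contains the counterexamples in factors with property $\Gamma$. They also show that the hypothesis of the extreme point theorem of \cite{DFHS} fails for the Cartan masa of the hyperfinite factor $R$, as does its conclusion.

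Earlier extensions of Ravichandran's theorem treat commuting tuples and a single masa \cite{KS,MR}, or a single subfactor \cite{BC}. The extreme point method that we use comes from \cite{DFHS} and belongs to the Lyapunov theory of \cite{AA}. Microstates were combined with degree bounds for algebraic sets by \c{S}tefan \cite{St}, and our passage to small corners in Section~\ref{sec3} reflects the amplification formula of \cite{HJK}. The closest precedent for Section~\ref{sec4} is the work of Bisch and C\'aceres \cite{BC}, who also use convex duality and averaging in corners to avoid the noninjectivity hypothesis. The additional difficulty for two masas is that $A+B$ need not be closed, so that a bound on $a-b$ gives no bound on $a\in A$ or $b\in B$.

\section{Two existence criteria}\label{sec2}

Throughout, $M$ is a $\mathrm{II}_1$ factor, and separability refers to the predual. We let $\rk(x)$ be the trace of the range projection of $x$. For self-adjoint $x$ put
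\begin{equation}\label{eq:g}
g_x(s)=\tau((x-s)_+)=\max_{0\le c\le1}\tau((x-s)c),\qquad s\in\mathbb R.
\end{equation}
This is a convex function whose second derivative is the distribution of $x$. The relation $x\prec z$ means that $\tau(x)=\tau(z)$ and $g_x\le g_z$. The set $\Orb(z)$ consists of the self-adjoint elements with the same distribution as $z$ \cite{AK}. If $x\prec z$, then the spectrum of $x$ lies in the convex hull of that of $z$. Together with \eqref{eq:g}, this shows that $\Omega_z=\{x:x\prec z\}$ is convex and $w^*$-compact. When $z$ is a projection, $\Omega_z$ consists of the positive contractions of trace $\tau(z)$, and such a contraction $y$ satisfies $y\ll z$ if $y$ and $1-y$ are invertible.

The first part of the next lemma is the perturbation step of \cite[Theorem 5.3]{DFHS}. We include a short proof.

\begin{lem}\label{lem:pert}
Let $z\in M$ be self-adjoint, and let $w$ range over the self-adjoint elements of trace $0$.
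\begin{itemize}
\item[\rm(i)] If $b\prec z$ and $b\notin\Orb(z)$, then there are a nonzero projection $e$ and $\delta>0$ such that $b+w\prec z$ whenever $w\in eMe$ and $\|w\|\le\delta$.
\item[\rm(ii)] If $z$ is not scalar and $y\ll z$, then $y+w\prec z$ whenever $\|w\|$ is small enough.
\end{itemize}
\end{lem}

\begin{proof}
(i) The open set $\{g_b<g_z\}$ is bounded and nonempty. Let $(\alpha,\beta)$ be one of its components. If $b$ had no spectrum in $(\alpha,\beta)$, then $g_b$ would be affine on $[\alpha,\beta]$, and convexity of $g_z$ would give $g_z\le g_b$ there. So $b$ has a spectral value $t\in(\alpha,\beta)$. Choose $\delta>0$ with $g_z-g_b\ge\delta$ on $I=[t-2\delta,t+2\delta]$, and let $e$ be the spectral projection of $b$ for $(t-\delta,t+\delta)$.

Let $w\in eMe$ and $\|w\|\le\delta$. For $s\in I$, \eqref{eq:g} gives $g_{b+w}(s)\le g_b(s)+\delta\le g_z(s)$. For $s\notin I$, the function $(\,\cdot-s)_+$ is affine on $I$, which contains the spectra of $be$ and $be+w$ in $eMe$. Since $\tau(w)=0$, we obtain $g_{b+w}(s)=g_b(s)$.

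(ii) By convexity we may take $y=\tau(z)1$. Put $\kappa=g_z(\tau(z))/3>0$ and let $\|w\|\le\kappa$. If $|s-\tau(z)|\le\kappa$, then $g_{y+w}(s)\le2\kappa\le g_z(s)$. For other $s$ we have $g_{y+w}(s)=(\tau(z)-s)_+\le g_z(s)$.
\end{proof}

For masas $A_1,\dots,A_m$ and $y\prec z$, consider the nonempty $w^*$-compact convex set
\[
\Delta=\{b\in\Omega_z:\ \E_{A_j}(b)=\E_{A_j}(y),\ 1\le j\le m\}.
\]
The solutions of \eqref{eq:SH} are the elements of $\Delta\cap\Orb(z)$.

\begin{lem}\label{lem:exist}
\begin{itemize}
\item[\rm(i)] Suppose that every nonzero corner $eMe$ contains a nonzero element annihilated by all the $\E_{A_j}$. Then every extreme point of $\Delta$ lies in $\Orb(z)$.
\item[\rm(ii)] Suppose that $y\ll z$, and that for every nonzero projection $e$ there are self-adjoint elements $w_n\in eMe$ and $w_n'\in M$ with
\[
\|w_n\|\le1,\quad \inf_n\|w_n\|_2>0,\quad \|w_n'\|\to0,\quad \E_{A_j}(w_n+w_n')=0
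\]
for all $j$. Then $\Delta$ meets $\Orb(z)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $b\in\Delta\setminus\Orb(z)$, take $e$ and $\delta$ from Lemma~\ref{lem:pert}(i). The common kernel in $eMe$ is a self-adjoint space, so it contains a nonzero self-adjoint $w$ with $\|w\|\le\delta$. Then $\tau(w)=0$ and $b\pm w\in\Delta$, so $b$ is not extreme.

(ii) We may assume that $z$ is not scalar. Edelstein's theorem \cite{Ed} says that, for a nonempty closed bounded subset of a uniformly convex Banach space, the vectors having a farthest point in the subset are dense. Hence there are a self-adjoint $\xi\in L^2(M)$ and a point $b\in\Delta$ at which $\|\cdot-\,\xi\|_2$ attains its maximum over $\Delta$.

Suppose that $b\notin\Orb(z)$. Take $e,\delta$ from Lemma~\ref{lem:pert}(i) and $w_n,w_n'$ from the hypothesis. Since $\tau(w_n)=-\tau(w_n')\to0$, we can transfer $\tau(w_n)e/\tau(e)$ from $w_n$ to $w_n'$. After discarding finitely many terms and rescaling, we may therefore assume that both have trace $0$, that $\|w_n\|\le\delta$, and that $\|w_n\|_2\ge c>0$.

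Fix $0<s<1$ and put $b_s=(1-s)b+sy$. By Lemma~\ref{lem:pert}, for large $n$ the two elements
\[
b_s\pm(1-s)(w_n+w_n')=(1-s)(b\pm w_n)+s\bigl(y\pm s^{-1}(1-s)w_n'\bigr)
\]
belong to $\Delta$. Applying the parallelogram law and letting $n\to\infty$, we find that
\[
\|b_s-\xi\|_2^2+(1-s)^2c^2\le\|b-\xi\|_2^2 .
\]
This is false for small $s$.
\end{proof}

\begin{rem}\label{rem:ineq}
Let $\mu_t(a)$, $0\le t<1$, be the decreasing eigenvalue function of $a$. By the rearrangement inequality, the support function of $\Omega_z$ is $a\mapsto\int_0^1\mu_t(a)\mu_t(z)\,dt$. The separation theorem then shows that self-adjoint elements $x_j\in A_j$ are the expectations of a single $y\prec z$ if and only if
\[
\sum_{j=1}^m\tau(a_jx_j)\le\int_0^1\mu_t(a_1+\dots+a_m)\,\mu_t(z)\,dt
\]
for all self-adjoint $a_j\in A_j$. Thus \eqref{eq:SH} asks whether these necessary inequalities are sufficient.\hfill$\square$
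\end{rem}

\section{Free group factors}\label{sec3}

We verify the hypothesis of Lemma~\ref{lem:exist}(i) by counting microstates. For a finite tuple $x=(x_1,\dots,x_k)$ in $M$, let $\mathcal M(x;d,N)$ be the set of $X\in\mathbb M_N^k$ with $\|X_i\|\le\|x_i\|+1$ whose $*$-moments of degree at most $d$ are within $1/d$ of those of $x$. Matrices carry the normalized trace, and $\|X\|_2^2=\sum_i\|X_i\|_2^2$. The orbital distance from $X$ to $X'$ is the infimum of $\|X-UX'U^*\|_2$ over unitaries $U$.

The $1$-bounded entropy $h(M)$ was defined by Hayes \cite{Ha}, following Jung \cite{Ju}. We need only the meaning of $h(M)>0$, which is the following.
\begin{quote}
There are a finite tuple $x$ in $M$ and $\vp,\eta>0$ such that, for every finite tuple $w$ in $M$ and every $d$, there are infinitely many $N$ for which $\mathcal M(x,w;d,N)$ contains at least $\exp(\eta N^2)$ elements $(X,W)$ whose components $X$ have mutual orbital distances at least $\vp$.
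\end{quote}

We recall why $L(\mathbb F_n)$ has this property for $2\le n\le\infty$. Take free standard semicircular generators $s_i$ and put $x=(s_1,s_2)$. By Kaplansky's theorem, each $w_l$ is a $\|\cdot\|_2$-limit of polynomials in the $s_i$ which have norm at most $\|w_l\|+1$ on all self-adjoint tuples of norm at most $3$. By asymptotic freeness \cite{VDN}, for large $N$ a pair of independent GUE matrices therefore extends to an element of $\mathcal M(x,w;d,N)$ with probability at least $1/2$. A ball of radius $\rho$ has probability at most $(2\rho)^{2N^2}$. The $\vp$-neighbourhood of the orbit of a microstate is covered by $(C/\vp)^{N^2}$ balls of radius $2\vp$, where $C$ is absolute, so it has probability at most $(16C\vp)^{N^2}$. For small $\vp$, a maximal separated family thus has at least $\exp(N^2)$ members.

\begin{lem}\label{lem:warren}
Given $\rho,\vp>0$, there is a constant $\sigma(\rho,\vp)$ with the following property. If $D\ge1$ and $Q$ is a polynomial map of degree at most $2$ from $\mathbb R^D$ to a Euclidean space, then an $\vp$-separated set of vectors of norm at most $\rho$ in $Q(\mathbb R^D)$ has at most $\exp(\sigma(\rho,\vp)D)$ elements.
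\end{lem}

\begin{proof}
Let $p_1,\dots,p_S$ be such a set. The angles between the vectors $(p_\alpha,1)$ are at least $\pi\theta$, where $\theta>0$ depends only on $\rho$ and $\vp$. A random hyperplane through $0$ almost surely misses all these vectors, and separates a given pair with probability at least $\theta$. Put $L=D+\lceil2\theta^{-1}\log S\rceil$. Since $\binom S2\exp(-\theta L)<1$, some choice of $L$ hyperplanes separates every pair. Composing with $Q$ gives $L$ real polynomials of degree at most $2$ on $\mathbb R^D$ which take $S$ different sign patterns in $\{\pm1\}^L$.

By Warren's theorem \cite[Theorem 3]{Wa}, $L\ge D$ such polynomials take at most $(8\mathrm{e}L/D)^D$ sign patterns. Thus $t=D^{-1}\log S$ satisfies $t\le\log(16\mathrm{e}(1+t/\theta))$, which bounds $t$ in terms of $\theta$.
\end{proof}

\begin{thm}\label{thm:free}
Let $M$ be $L(\mathbb F_n)$, $2\le n\le\infty$, or any $\mathrm{II}_1$ factor with $h(M)>0$. For all masas $A_1,\dots,A_m$ in $M$ and all self-adjoint $y\prec z$, problem \eqref{eq:SH} has a solution. In fact, every extreme point of $\Delta$ is a solution.
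\end{thm}

\begin{proof}
Suppose that the hypothesis of Lemma~\ref{lem:exist}(i) fails for a projection $e\ne0$. By the Hahn--Banach theorem, $\sum_jeA_je$ is $\|\cdot\|_1$-dense in $eMe$. Let $x=(x_1,\dots,x_k)$, $\vp$ and $\eta$ witness $h(M)>0$. Fix an integer $l\ge1/\tau(e)$ and $0<\delta<\min\{1,\vp/(4\sqrt k)\}$.

Choose matrix units $(e_{rs})_{r,s\le l}$ in $M$ with $\sum_re_{rr}=1$ and $e_{11}\le e$. Approximating each $e_{1r}x_ie_{s1}\in eMe$, we obtain $a_{ijrs}\in A_j$ with
\begin{equation}\label{eq:approx}
\Bigl\|x_i-\sum_{j,r,s}e_{r1}a_{ijrs}e_{1s}\Bigr\|_1<\delta^2/2,\qquad1\le i\le k.
\end{equation}
For each $j$ we may assume that the $a_{ijrs}$ lie in a finite dimensional subalgebra of $A_j$. Let $w$ be the tuple of all the $e_{rs}$ and $a_{ijrs}$.

We use two standard facts about microstates. First, the $\|\cdot\|_1$-norm of a fixed $*$-polynomial in a microstate approaches its value in $M$ as $d\to\infty$, as one sees by approximating the square root by polynomials. Second, for a tuple in a finite dimensional $*$-algebra, the orbital diameter of the microstate space tends to $0$ as $d\to\infty$, uniformly in $N$. This holds because two trace preserving embeddings of a finite dimensional $C^*$-algebra into a tracial ultraproduct of matrix algebras are unitarily conjugate.

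Take $d$ large, and then a large $N$ for which the separated family of microstates exists. Let $(F_{rs})$ be matrix units in $\mathbb M_N$ of rank $\lfloor N/l\rfloor$; these form a microstate for $(e_{rs})$. Fix also one microstate $(T_{ijrs})$ for $(a_{ijrs})$. By \eqref{eq:approx} and the two facts, every $(X,W)\in\mathcal M(x,w;d,N)$ has a unitary conjugate for which
\begin{equation}\label{eq:micro}
\Bigl\|X_i-\sum_{j,r,s}F_{r1}U_j^*T_{ijrs}U_jF_{1s}\Bigr\|_1\le\delta^2,\qquad1\le i\le k,
\end{equation}
with suitable unitaries $U_1,\dots,U_m$.

The sum in \eqref{eq:micro} depends on $U_j$ only through $V_j=U_jF_{11}$. The difference in \eqref{eq:micro} has at most $\delta N$ singular values greater than $\delta$. It is therefore within $\delta$, in operator norm, of a product $G_iH_i^*$ with $G_i,H_i$ of size $N\times\lfloor\delta N\rfloor$. Consequently $X$ is within $\delta\sqrt k<\vp/4$ of the range of the map
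\[
Q(V,G,H)=\Bigl(\sum_{j,r,s}F_{r1}V_j^*T_{ijrs}V_jF_{1s}+G_iH_i^*\Bigr)_{i=1}^k,\qquad V_j\in\mathbb M_NF_{11}.
\]
This map is quadratic in at most $(2m/l+4k\delta)N^2$ real variables. Its range contains at least $\exp(\eta N^2)$ points which are $\vp/2$-separated and have norm at most $\rho=\vp+\sum_i(\|x_i\|+1)$. Lemma~\ref{lem:warren} gives
\[
\eta\le\sigma(\rho,\vp/2)\,(2m/l+4k\delta).
\]
Since $\rho,\vp,\eta$ and $k$ do not depend on $l$ or $\delta$, this is impossible for large $l$ and small $\delta$. Lemma~\ref{lem:exist}(i) and the Krein--Milman theorem now complete the proof.
\end{proof}

For example, if $n$ is finite and $0\le y\le1$ in $L(\mathbb F_n)$, then a single projection has the same expectations as $y$ onto all $n$ generator masas and onto the radial masa.

\section{Factors without property $\Gamma$}\label{sec4}

Fix a free ultrafilter $\omega$ on $\mathbb N$. A separable $\mathrm{II}_1$ factor has property $\Gamma$ if and only if $M'\cap M^\omega\ne\mathbb C1$, and in that case $M'\cap M^\omega$ is diffuse \cite{Co1,Di}. In this section we assume that $M'\cap M^\omega=\mathbb C1$; separability is not needed. We fix masas $A$ and $B$ and verify the hypothesis of Lemma~\ref{lem:exist}(ii). Cancellation between large elements of $A$ and $B$ will be controlled by the abelian algebra
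\[
C=A^\omega\cap B^\omega .
\]

\begin{lem}\label{lem:atoms}
Every minimal projection of $C$ lies in $A\cap B$.
\end{lem}

\begin{proof}
Represent a minimal projection $f$ by projections $f_n\in A$, and let $x\in A$ be their $w^*$-limit along $\omega$. For each $n$ choose $k(n)$ such that
\[
\|f_{k(n)}-\E_B(f_{k(n)})\|_2<1/n,\qquad|\tau(f_nf_{k(n)})-\tau(f_nx)|<1/n .
\]
Then $f'=(f_{k(n)})$ is a projection in $C$, and $\tau(ff')=\tau(x^2)\ge\tau(f)^2>0$. By minimality $ff'=f$. Thus $\|f-x\|_2^2=\tau(f)-\tau(x^2)=0$, and $f\in M\cap C=A\cap B$.
\end{proof}

List the minimal projections of $C$ as $c_1,c_2,\dots$, allowing a finite or empty list, and put $c_0=1-\sum_{i\ge1}c_i$. All these projections are central in $(A\cup B)''$. Define
\[
P=(A\cup B)''c_0+A(1-c_0).
\]
This algebra commutes with the diffuse abelian algebra $Cc_0+A(1-c_0)$. The next lemma is a form of Popa's averaging argument \cite{Po}. It is the only place where our assumption on $M$ is used.

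\begin{lem}\label{lem:flat}
For every nonzero projection $e\in M$ and $\vp>0$, there is a self-adjoint contraction $u\in eMe$ with $\tau(u^2)\ge\tau(e)/2$ and $\|\E_Q(u)\|_2<\vp$ for $Q=A,B,P$.
\end{lem}

\begin{proof}
Fix $L>3/\vp^2$. For each of the three algebras $Q$, choose a partition of unity $q_{Q,1},\dots,q_{Q,L}$ in $Q'\cap M^\omega$ by projections of trace $1/L$. If $u$ is a unitary of $eMe$, then
\begin{equation}\label{eq:pinch}
\|\E_Q(u)\|_2^2\le\Bigl\|\sum_iq_{Q,i}uq_{Q,i}\Bigr\|_2^2=\sum_i\tau\bigl(q_{Q,i}\,u(eq_{Q,i}e)u^*\bigr).
\end{equation}
Consider the closed convex hull in $L^2(M^\omega)^{3L}$ of the tuples $(u(eq_{Q,i}e)u^*)_{Q,i}$. Its element of least norm is invariant under conjugation by the unitaries of $eMe$. The entries of this element therefore lie in
\[
(eMe)'\cap eM^\omega e=(M'\cap M^\omega)e=\mathbb Ce,
\]
and so they are $\tau(eq_{Q,i})e/\tau(e)$. By \eqref{eq:pinch},
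\[
\inf_u\sum_Q\|\E_Q(u)\|_2^2\le\sum_{Q,i}\frac{\tau(eq_{Q,i})^2}{\tau(e)}\le\frac3L<\vp^2 .
\]
Either the real or the imaginary part of a suitable unitary has the required properties.
\end{proof}

For $T\ge1$, let $\mathcal S_T$ be the set of self-adjoint $v\in A+B$ with $\|v\|_1\le T$. If $v\in\mathcal S_T$, then $vc_0\in P$. We now show that the rest of $v$ is a difference of two terms which are uniformly bounded in measure.

\begin{lem}\label{lem:tight}
Fix $T$. For $v\in\mathcal S_T$ one can choose self-adjoint $a_v\in A$ and $b_v\in B$ so that $v(1-c_0)=a_v-b_v$ and
\[
\lim_{K\to\infty}\ \sup_{v\in\mathcal S_T}\tau\bigl(\chi_{(K,\infty)}(|a_v|)\bigr)=0 .
\]
\end{lem}

\begin{proof}
Write $v=a-b$ with $a\in A$ and $b\in B$ self-adjoint. For $i\ge1$ let $\lambda_i$ be a median of the distribution of $ac_i$ in $c_iMc_i$, and put
\[
a_v=\sum_{i\ge1}(a-\lambda_i)c_i,\qquad b_v=\sum_{i\ge1}(b-\lambda_i)c_i .
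\]
Suppose that the limit is not $0$. Since $\sum_i\tau(c_i)$ converges, there are $i\ge1$, $\rho>0$, a fixed sign, and elements $v_n\in\mathcal S_T$ with $\tau(c_i\chi_{(n,\infty)}(\pm a_{v_n}))\ge\rho$ for all $n$. The two signs are treated alike, so take the positive one and write $a_n=a_{v_n}$, $b_n=b_{v_n}$.

The function $\phi_n(t)=\min\{1,t_+/n\}$ satisfies
\[
(\phi_n(s)-\phi_n(t))^2\le n^{-1}(s-t)(\phi_n(s)-\phi_n(t)).
\]
We integrate this against Connes' joint distribution \cite{Co2}, the probability measure $\nu$ on $\mathbb R^2$ with $\int f(s)g(t)\,d\nu=\tau(f(a_n)g(b_n))$. The result is
\[
\|\phi_n(a_n)-\phi_n(b_n)\|_2^2\le n^{-1}\tau\bigl((a_n-b_n)(\phi_n(a_n)-\phi_n(b_n))\bigr)\le T/n .
\]
Hence $(\phi_n(a_n))$ represents an element of $C$, whose product with the minimal projection $c_i$ is $\alpha c_i$ for some real $\alpha$. However, $\phi_n(a_n)$ equals $0$ on a subprojection of $c_i$ of trace at least $\tau(c_i)/2$, and equals $1$ on one of trace at least $\rho$. Thus
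\[
\|(\phi_n(a_n)-\alpha)c_i\|_2^2\ge\alpha^2\tau(c_i)/2+(1-\alpha)^2\rho>0
\]
for all $n$, a contradiction.
\end{proof}

The next step is a splitting in the style of Kadec and Pe\l czy\'nski \cite{KP}. Spectral truncation does not preserve $A+B$, and we use resolvents to return to this space.

\begin{lem}\label{lem:split}
Given $T\ge1$ and $\eta>0$, there is $K^*\ge1$ with the following property. For each $v\in\mathcal S_T$ there are $K\in[1,K^*]$ and a decomposition
\[
v=v_A+v_B+v_P+v'+v'',
\]
where $v_Q\in Q$ and $\|v_Q\|\le K$ for $Q=A,B,P$, where $\|v'\|_1\le\eta$, and where $v''$ is self-adjoint with $\rk(v'')\le\eta/K$.
\end{lem}

\begin{proof}
Put $c=1-c_0$. For $v\in\mathcal S_T$ and $K>0$, consider the contractions $r=(1+\ii a_v/K)^{-1}\in A$ and $s=(1+\ii b_v/K)^{-1}\in B$. The resolvent identity gives
\begin{equation}\label{eq:res}
r\,vc\,s=\ii K(r-s).
\end{equation}
In particular $\|r-s\|_1\le T/K$. Together with Lemma~\ref{lem:tight}, this shows that
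\[
\theta(K)=\sup_{v\in\mathcal S_T}\bigl(\|1-r\|_1+\|1-s\|_1\bigr)\longrightarrow0\qquad(K\to\infty).
\]

Let $\vp=\eta/7$ and fix an integer $n\ge T/\vp$. Starting with $L_0=1$, choose successively, for $0\le l<n$, numbers $K_l\ge L_l$ and $L_{l+1}>L_l$ such that
\[
L_l\,\theta(K_l)\le\vp,\qquad L_{l+1}\ge K_lT/\vp .
\]
Put $K^*=\max_lK_l$.

Given $v\in\mathcal S_T$, there is an $l<n$ for which the spectral part $x'$ of $v$ on $\{L_l<|t|\le L_{l+1}\}$ satisfies $\|x'\|_1\le\vp$. Write $v=x+x'+v''$, where $x$ and $v''$ are the spectral parts on $\{|t|\le L_l\}$ and $\{|t|>L_{l+1}\}$, and take $K=K_l$. Then $\|x\|\le L_l\le K$ and $\rk(v'')\le T/L_{l+1}\le\vp/K$. By \eqref{eq:res},
\begin{equation}\label{eq:tail}
r\,v''c\,s=\bigl(\ii K(r-s)-r\,xc\,s\bigr)-r\,x'c\,s .
\end{equation}
The bracket has norm at most $3K$, while the range projection of the left side has trace at most $\vp/K$. Multiplying \eqref{eq:tail} by this projection gives $\|r\,v''c\,s\|_1\le4\vp$. Also $\|xc-r\,xc\,s\|_1\le L_l\theta(K)\le\vp$. A second use of \eqref{eq:tail} now yields
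\[
\|xc-\ii K(r-s)\|_1\le6\vp .
\]
Take $v_A=\ii Kr$, $v_B=-\ii Ks$, $v_P=xc_0$ and $v'=x'+xc-\ii K(r-s)$.
\end{proof}

\begin{thm}\label{thm:full}
Let $M$ be a $\mathrm{II}_1$ factor with $M'\cap M^\omega=\mathbb C1$, and let $A$ and $B$ be masas in $M$. If $y\ll z$, then there is $b\in\Orb(z)$ with $\E_A(b)=\E_A(y)$ and $\E_B(b)=\E_B(y)$.
\end{thm}

\begin{proof}
Fix a nonzero projection $e$ and an integer $n\ge1$. Put $\eta=\tau(e)/48$, and take $K^*$ from Lemma~\ref{lem:split} with $T=n$. Then take $u$ from Lemma~\ref{lem:flat} with $\vp=\eta/K^*$. We claim that
\begin{equation}\label{eq:far}
\|u-eve\|_1\ge\tau(e)/4,\qquad v\in\mathcal S_n .
\end{equation}

Decompose $v$ as in Lemma~\ref{lem:split}. Let $g$ be the infimum of $e$ and the kernel projection of $v''$, and put $u'=gug$. Since $\tau(e-g)\le\eta/K$, we have $\|u-u'\|_1\le2\eta/K$. Hence
\[
\tau(u'u)\ge\tau(e)/2-2\eta,\qquad|\tau(u'v')|\le\eta,\qquad\tau(u'v'')=0,
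\]
and for $Q=A,B,P$,
\[
|\tau(u'v_Q)|\le K\|\E_Q(u)\|_2+K\|u-u'\|_1\le3\eta .
\]
As $u'$ is a contraction in $eMe$, it follows that
\[
\|u-eve\|_1\ge|\tau(u'(u-v))|\ge\tau(e)/2-12\eta,
\]
which is \eqref{eq:far}.

Give the real space $(eMe)_{s.a.}\oplus M_{s.a.}$ the norm $\|x_1\|_1+n^{-1}\|x_2\|_1$. By \eqref{eq:far}, the vector $(u,0)$ has distance at least $\tau(e)/4$ from the subspace
\[
\{(eve,v):\ v=v^*\in A+B\},
\]
since for $v\notin\mathcal S_n$ the second coordinate alone contributes more than $1$. The Hahn--Banach theorem gives a functional of norm at most $1$ which vanishes on this subspace and is at least $\tau(e)/4$ at $(u,0)$. It is represented through the trace by self-adjoint elements $w_n\in eMe$ and $w_n'\in M$ with $\|w_n\|\le1$ and $\|w_n'\|\le1/n$. These satisfy
\[
\E_A(w_n+w_n')=\E_B(w_n+w_n')=0,\qquad\|w_n\|_2\ge\tau(w_nu)\ge\tau(e)/4 .
\]
The theorem follows from Lemma~\ref{lem:exist}(ii).
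\end{proof}

\begin{rem}
If $c_0=0$, then $P=A$, the partitions in Lemma~\ref{lem:flat} can be taken in $M$, and no assumption on $M'\cap M^\omega$ is needed. The conclusion of Theorem~\ref{thm:full} therefore holds in every $\mathrm{II}_1$ factor when $A^\omega\cap B^\omega$ is atomic. This applies, for instance, to orthogonal masas.\hfill$\square$
\end{rem}

\section{Factors with property $\Gamma$}\label{sec5}

We turn to the converse. Call a masa $A$ \emph{asymptotically central} if for every $L$ there is a sequence of partitions of unity $(q_{1,n},\dots,q_{L,n})$ in $A$, by projections of trace $1/L$, such that $\|xq_{j,n}-q_{j,n}x\|_2\to0$ for all $x\in M$ and all $j$. An example is the diagonal Cartan masa of $R=\bigotimes_{n\ge2}\mathbb M_n$.

\begin{lem}\label{lem:central}
A separable $\mathrm{II}_1$ factor with property $\Gamma$ has an asymptotically central masa.
\end{lem}

\begin{proof}
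For each $L$, the diffuse algebra $M'\cap M^\omega$ contains a partition of unity into $L$ projections of equal trace. If $D\subseteq M$ is finite dimensional and abelian, this partition lies in $D'\cap M^\omega=(D'\cap M)^\omega$, so it is represented by partitions of unity in $D'\cap M$.

Fix a $\|\cdot\|_2$-dense sequence in the unit ball of $M$. Adjoining one partition at a time, we obtain increasing finite dimensional abelian algebras $D_n$ with the following property. For each $L\le n$, the algebra $D_n$ contains a partition into $L$ projections whose traces are within $1/n$ of $1/L$, and which commute to within $1/n$ in $\|\cdot\|_2$ with the first $n$ terms of the sequence. Let $A$ be a masa containing all the $D_n$. Since $A$ is diffuse, small perturbations within $A$ make the traces exactly $1/L$.
\end{proof}

The next lemma produces two masas for which a positive element can be moved, approximately and modulo $A+B$, into an arbitrarily small corner.

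\begin{lem}\label{lem:generic}
Let $A$ be an asymptotically central masa in a separable $\mathrm{II}_1$ factor $M$. There is a unitary conjugate $B$ of $A$ with the following property. For every positive contraction $x\in M$ and $\vp>0$, there are $x'\in M^+$ and $v\in A+B$ such that
\begin{equation}\label{eq:move}
\rk(x')<\vp,\qquad|\tau(x')-\tau(x)|<\vp,\qquad\|x-x'-v\|_2<\vp .
\end{equation}
\end{lem}

\begin{proof}
Let $G(x,\vp)$ be the set of unitaries $u$ for which \eqref{eq:move} can be achieved with $v\in A+uAu^*$. It is open in the unitary group, which is complete for $\|\cdot\|_2$. It suffices to consider a countable dense set of elements $x$ and rational $\vp$. By Baire's theorem, we need only show that each $G(x,\vp)$ is dense.

Fix a unitary $u_0$ and an integer $L>1/\vp$. For a partition $q_1,\dots,q_L$ in $A$ with equal traces, put $\Pi(t)=\sum_jq_jtq_j$. We can choose the partition so that $\|x-\Pi(x)\|_2<\vp$ and $\|u_0-\Pi(u_0)\|_2$ is as small as we wish. The polar decomposition of $\Pi(u_0)$ in the finite algebra $\Pi(M)$ then provides a unitary $u_1$ which commutes with the $q_j$ and is as close to $u_0$ as we wish.

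Choose partial isometries $t_j$ with $t_j^*t_j=q_1$ and $t_jt_j^*=q_j$, and set
\[
\xi=\Pi(x)^{1/2}(t_1+\dots+t_L),\qquad x'=\xi\xi^* .
\]
Then $\rk(x')\le1/L$ and $\Pi(x')=\Pi(x)$, so $\tau(x')=\tau(x)$. The self-adjoint element $d=\Pi(x)-x'$ satisfies $q_jdq_j=0$ for all $j$. Put
\[
a=\sum_jjq_j\in A,\qquad k=\sum_{i\ne j}(j-i)^{-1}q_idq_j .
\]
We have $k^*=-k$ and $ka-ak=d$. The unitaries $u_\theta'=\exp(\theta k)u_1$ therefore satisfy
\[
\theta^{-1}\bigl(u_\theta'\,a\,(u_\theta')^*-a\bigr)\longrightarrow d
\]
in norm as $\theta\to0$. Since $x-x'-d=x-\Pi(x)$, we conclude that $u_\theta'\in G(x,\vp)$ for all small $\theta\ne0$. These unitaries converge to $u_1$, which proves density.
\end{proof}

Let $A$ and $B$ be as in Lemma~\ref{lem:generic}, and let $\eta>0$. Choose a sequence $(x_n)$ of positive contractions, every tail of which is $\|\cdot\|_2$-dense in the set of positive contractions. Apply \eqref{eq:move} to $x_n$ with $\vp=2^{-n}\eta$, and let $f$ be the supremum of the supports of the resulting elements $x_n'$. Then $\tau(f)<\eta$, $x_n'\in(fMf)^+$ and $\tau(x_n'-x_n)\to0$. Moreover, for $w\in M$,
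\begin{equation}\label{eq:copy}
\E_A(w)=\E_B(w)=0\quad\Longrightarrow\quad\tau(wx_n)-\tau(wx_n')\to0 .
\end{equation}
We can now prove the main result.

\begin{thm}\label{thm:main}
For a separable $\mathrm{II}_1$ factor $M$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $M$ does not have property $\Gamma$.
\item[\rm(ii)] For all masas $A,B$ and all self-adjoint $y\ll z$ in $M$, there is $b\in\Orb(z)$ with $\E_A(b)=\E_A(y)$ and $\E_B(b)=\E_B(y)$.
\item[\rm(iii)] For all masas $A,B$ there is $\vp>0$ such that, for every self-adjoint $y$ with $\|y-\frac121\|\le\vp$, some projection $p$ satisfies $\E_A(p)=\E_A(y)$ and $\E_B(p)=\E_B(y)$.
\end{itemize}
In $R$, statement {\rm(iii)} fails for a pair of Cartan masas.
\end{thm}

\begin{proof}
Theorem~\ref{thm:full} shows that (i) implies (ii). To deduce (iii) from (ii), take $\vp<1/2$ and let $z$ be a projection of trace $\tau(y)$.

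Now suppose that $M$ has property $\Gamma$. Take $A$ from Lemma~\ref{lem:central}, or the Cartan masa if $M=R$, and take $B$ from Lemma~\ref{lem:generic}. Construct $f$ as above with $\eta=1/2$. For any $0<\vp<1/2$, put
\[
y=\tfrac121+\vp f .
\]
Suppose that a projection $p$ has the same two expectations as $y$. Then $w=p-y$ satisfies the hypothesis of \eqref{eq:copy}. Since $fwf\le(\frac12-\vp)f$, we have $\tau(wx_n')\le(\frac12-\vp)\tau(x_n')$. Passing to a subsequence along which $x_n\to p$, we obtain
\[
\tfrac12\tau(p)-\vp\tau(fp)=\tau(wp)\le(\tfrac12-\vp)\tau(p).
\]
Thus $\tau(p)\le\tau(fp)\le\tau(f)<1/2$. This contradicts $\tau(p)=\tau(y)\ge1/2$, so (iii) fails.
\end{proof}

The same construction answers the question in \cite[Remark 2.3(ii)]{DFHS}.

\begin{cor}\label{cor:inj}
Every separable $\mathrm{II}_1$ factor $M$ with property $\Gamma$ has a masa $D$ such that, for each $0<t<1/2$, the expectation $\E_D$ is injective on $eMe$ for some projection $e$ of trace $t$. When $M=R$, we may take $D$ to be Cartan. On the other hand, an expectation onto a masa of a $\mathrm{II}_1$ factor is never injective on a corner of trace greater than $1/2$.
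\end{cor}

\begin{proof}
Write $M=\mathbb M_2(M_0)$. The factor $M_0$ has property $\Gamma$, so it contains masas $A,B$ as in Lemma~\ref{lem:generic}. Put $D=A\oplus B$. This masa is unitarily conjugate to $A\oplus A$, and so is Cartan if $A$ is. Construct $f\in M_0$ with $\eta=1-2t$, and choose a projection $g\le1-f$ of trace $2t$ in $M_0$. If $w\in gM_0g$ is annihilated by $\E_A$ and $\E_B$, then $\tau(wx_n')=0$. By \eqref{eq:copy} we get $\tau(wx_n)\to0$, and hence $w=0$.

The projection $e=\frac12\left(\begin{smallmatrix}g&g\\g&g\end{smallmatrix}\right)$ has trace $t$. The elements of $eMe$ are the matrices $\left(\begin{smallmatrix}w&w\\w&w\end{smallmatrix}\right)$ with $w\in gM_0g$, and $\E_D$ sends such a matrix to $\E_A(w)\oplus\E_B(w)$. This proves injectivity.

Finally, let $D$ be any masa in a $\mathrm{II}_1$ factor $M$ and let $\tau(e)>1/2$. If $q\in D$ is a projection of trace $1/2$, then $(e\wedge q)M(e\wedge(1-q))$ is a nonzero subspace of $eMe$ on which $\E_D$ vanishes.
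\end{proof}

\begin{rem}
(i) Let $\E_D$ be injective on a nonzero corner $eMe$. If $e/2\pm w\ge0$, then $w\in eMe$. It follows that $e/2$ is an extreme point of
\[
\{b:\ 0\le b\le1,\ \E_D(b)=\E_D(e/2)\},
\]
although it is not a projection. Thus the hypothesis of \cite[Theorem 5.3]{DFHS} cannot be removed, even for the Cartan masa of $R$. By the proof of Theorem~\ref{thm:free}, it holds for every masa of a free group factor.

(ii) We do not know whether the conclusion of Theorem~\ref{thm:free} holds in every factor without property $\Gamma$. Theorem~\ref{thm:main} shows that it holds in no separable factor with property $\Gamma$.\hfill$\square$
\end{rem}

\end{document}
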